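\documentclass[12pt,twoside]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}

\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\cU{\mathcal U}
\newcommand{\Diff}{{\operatorname{Diff}}}
\newcommand\Id{\operatorname{Id}}

\title{Horseshoes without domination:\\ a short proof using singular values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Buzzi, Crovisier and Fisher showed that an infinite transitive set with no dominated splitting is approximated by horseshoes of $C^1$-close diffeomorphisms, in the dissipative, volume-preserving and symplectic settings. We give a short proof of this theorem. It works with the singular values of the return map of a periodic orbit, and needs no control of eigenvalues, no linearization and no homoclinic tangency. Apart from textbook facts, the only result used without proof is Pugh's closing lemma.
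\end{abstract}

\section{Introduction}

Much of $C^1$-dynamics is studied through periodic orbits. Pugh's closing lemma~\cite{pugh} creates them out of recurrence, and Franks' lemma~\cite{franks} turns perturbations of their tangent dynamics into perturbations of the diffeomorphism. When no dominated splitting stands in the way, these two tools are enough to produce chaotic dynamics. This note describes a direct way of doing so.

\paragraph{\it The dissipative case.}
The effect of perturbations on the eigenvalues and eigenspaces of a long periodic orbit has been studied from Pliss~\cite{pliss} and Ma\~n\'e~\cite{mane} to~\cite{BGV,BB}. Pujals and Sambarino~\cite{PS}, Wen~\cite{wen} and Gourmelon~\cite{G1,G2} obtained homoclinic tangencies near saddles with weak domination. The principle is to make the angle between the stable and unstable spaces small, and then to push a point of the unstable manifold into the stable one. The difficulty is that the orbits of these points may come back to the support of the push.

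\paragraph{\it The conservative case.}
Buzzi, Crovisier and Fisher~\cite{BCF} carried this theory over to volume-preserving and symplectic diffeomorphisms, and deduced Theorem~\ref{t.main} below. Their proof turns a periodic orbit into a saddle, makes its eigenvalues real, simple and far from the unit circle, and creates a small angle. It then linearizes the dynamics (using Avila's regularization~\cite{avila} in the volume-preserving case) and builds a homoclinic orbit, whose returns are controlled by flags of eigenspaces. Several of these steps need a separate symplectic argument.

\paragraph{\it Results.}
Let $M$ be a compact boundaryless manifold of dimension $d\geq2$. An invariant compact set $\Lambda$ of a diffeomorphism $f$ is \emph{transitive} if it contains a dense forward orbit. A \emph{dominated splitting} on $\Lambda$ is a continuous invariant decomposition $TM|_\Lambda=E\oplus F$ into non-zero subbundles such that, for some $N_0\geq 1$,
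\begin{equation}\label{e.dom}
|Df^Ns|\leq \tfrac12|Df^Nu|
\end{equation}
whenever $N\geq N_0$ and $s\in E$, $u\in F$ are unit vectors at the same point. A \emph{horseshoe} is a transitive, locally maximal, hyperbolic Cantor set. We give a new proof of \cite[Theorem 1.1]{BCF}:

\begin{theorem}\label{t.main}
Let $f$ be a $C^1$-diffeomorphism of $M$ and $\Lambda$ an infinite transitive invariant compact set with no dominated splitting. Then every $C^1$-neighborhood of $f$ contains diffeomorphisms $g$ with a horseshoe as close to $\Lambda$ as one wishes in the Hausdorff distance. When $f$ preserves a volume or a symplectic form, $g$ can be required to preserve the same form.
\end{theorem}

The proof starts from long periodic orbits given by the closing lemma, and has three ingredients:
\begin{itemize}\setlength\itemsep{0em}
\item[--] A slight stretching at each iterate sends some singular values of the return map to $\infty$ and all the others to $0$ (Proposition~\ref{p.gap}). In the limit, the return map is described by two subspaces: it contracts $S$ infinitely, and its inverse contracts $U$ infinitely.
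\item[--] As $\Lambda$ has no dominated splitting, a perturbation at a bounded number of iterates makes $U$ and $S$ share a line (Proposition~\ref{p.meet}).
\item[--] A small bend of $U$ then crosses $S$ transversally at two points, and two such points give a horseshoe by the contraction principle (Proposition~\ref{p.horseshoe}).
\end{itemize}
The horseshoe is found from a single turn around the periodic orbit, so there are no later returns to control.

\paragraph{\it Comments.}
The ingredients have well-known ancestors. Proposition~\ref{p.meet} is a form of Ma\~n\'e's exchange of directions~\cite{mane}; see also~\cite{bochi,BV}. The exclusion of sinks in Section~\ref{s.sides} is a variant of arguments of Pliss and Ma\~n\'e. Rescaling an invariant subbundle and its quotient is a usual device for changing eigenvalues~\cite{BB,BCF}, and the link between singular values and domination is the subject of~\cite{BG}. Proposition~\ref{p.horseshoe} is an anti-integrable limit in the sense of Aubry and Abramovici~\cite{AA}; see~\cite{BT}. What seems new is to replace the stable and unstable spaces by limits of singular spaces, and to invoke the lack of domination only after this limit has been taken.

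We do not reprove the finer tools of~\cite{BCF}, which prescribe spectra, create tangencies and preserve homoclinic relations. They are needed for the entropy estimates of~\cite{BCF2}, but not for Theorem~\ref{t.main}.

\section{Preliminaries}

\paragraph{The three settings.}
Let $\omega$ be the smooth volume or symplectic form to be preserved and $\Diff^1_\omega(M)$ the group of $C^1$-diffeomorphisms preserving it. In the dissipative case there is no form, and all conditions involving $\omega$ are void. Accordingly, $G$ denotes $SL(d,\RR)$, $Sp(d,\RR)$ or $GL(d,\RR)$. All charts send $\omega$ to the standard form of $\RR^d$.

We choose a Riemannian metric having local orthonormal frames in which $\omega$ is standard. (Rescale any metric in the volume case, and use a compatible almost complex structure in the symplectic case.) These frames identify the group $G_y$ of automorphisms of $(T_yM,\omega)$ with $G$. They also let us carry an element $R\in G_y$ to nearby points without changing $\|R-I\|$.

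\paragraph{The closing lemma.}
The next theorem is due to Pugh~\cite{pugh}, and to Pugh and Robinson~\cite{PR} in the conservative settings; see also~\cite{arnaud}.

\begin{theorem}[Closing lemma]\label{t.closing}
Let $f\in\Diff^1_\omega(M)$ and let $x$ be a non-periodic point which is accumulated by its forward orbit. For any $r>0$, there exist $g\in\Diff^1_\omega(M)$ arbitrarily close to $f$ and a periodic point $p$ of $g$ such that $d(p,x)<r$ and the $g$-orbit of $p$ lies in the $r$-neighborhood of the $f$-orbit of $x$.
\end{theorem}

The localization is part of Pugh's construction: the closed orbit is a piece of the orbit of $x$, modified only inside a bounded number of iterates of an arbitrarily small neighborhood of $x$. The proof in \cite[Section 6]{BCF} starts from the same statement.

\paragraph{Linear algebra.}
The singular values of a linear map $P$ are denoted by $\|P\|=\sigma_1(P)\geq\dots\geq\sigma_d(P)$. In the symplectic case, $J$ is the standard complex structure, so that a subspace $V$ is Lagrangian if and only if $JV=V^\perp$.

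\begin{lemma}\label{l.linear}
In each of the three settings:
\begin{itemize}
\item[(a)] For any $\delta>0$ there is $\theta\in(0,1)$ such that, if $v\neq0$ and $|w-v|\leq\theta|v|$, then $w=Rv$ for some $R\in G$ with $\|R-I\|\leq\delta$.
\item[(b)] Let $U,S$ be subspaces with $\dim U+\dim S=d$, both Lagrangian in the symplectic case. Then $RU\cap S=\{0\}$ for some $R\in G$ arbitrarily close to $I$.
\item[(c)] If $P\in G$ satisfies $\sigma_1(P)\geq1\geq\sigma_d(P)$, there is a subspace $V$ with $0<\dim V<d$, Lagrangian in the symplectic case, such that $|Pv|\geq|v|$ on $V$ and $|Pv|\leq|v|$ on $V^\perp$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The group $G$ is transitive on $\RR^d\setminus\{0\}$, so the map $R\mapsto Rv$ is open. The constant $\theta$ does not depend on $v$, since the orthogonal elements of $G$ are transitive on the unit sphere.

(b) The identity component of $G$ is transitive on the subspaces of a given dimension (on the Lagrangian subspaces in the symplectic case). The determinant expressing the transversality of $RU$ and $S$ is thus a non-zero analytic function on this component, and its zero set has empty interior.

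(c) Choose $1\leq i<d$ with $\sigma_i(P)\geq1\geq\sigma_{i+1}(P)$, and let $V$ be spanned by orthonormal eigenvectors of $P^TP$ for its $i$ largest eigenvalues. In the symplectic case, the eigenspaces $E_\lambda$ of $P^TP$ satisfy $JE_\lambda=E_{1/\lambda}$. We then write $E_1$ as an orthogonal sum $W\oplus JW$ and take $V=W\oplus\bigoplus_{\lambda>1}E_\lambda$.
\end{proof}

\paragraph{Perturbed cocycles.}
For $g\in\Diff^1_\omega(M)$, a \emph{$\delta$-product of length $m$ at $y$} is a linear map
$$B=Dg(g^{m-1}y)R_{m-1}\cdots Dg(gy)R_1\,Dg(y)R_0,$$
where $R_k\in G_{g^ky}$ and $\|R_k-I\|\leq\delta$ for each $k$.

\section{Franks' lemma}

We only need to prescribe differentials that are close to the original ones. This is classical (see~\cite{franks}, and~\cite{BDP} for volume), and one construction covers the three settings.

\begin{lemma}\label{l.bump}
For $R\in G$ close to $I$, there is a smooth diffeomorphism $\varphi_R$ of $\RR^d$, preserving $\omega$ and supported in the unit ball, such that $\varphi_R(0)=0$ and $D\varphi_R(0)=R$. Moreover $\varphi_R\to\Id$ in the $C^1$-topology as $R\to I$.
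\end{lemma}

\begin{proof}
Write $R=e^X$ with $X$ small in the Lie algebra of $G$, and view $X$ as a linear vector field. Fix a smooth function $b$ supported in the open unit ball and equal to $1$ near $0$. In the dissipative case, set $Y=bX$. Otherwise $\iota_X\omega$ is closed, and Poincar\'e's lemma gives a primitive $\gamma_X$ depending linearly on $X$; we define $Y$ by $\iota_Y\omega=d(b\gamma_X)$. In all cases $Y$ is supported in the unit ball, preserves $\omega$, equals $X$ near $0$ and depends linearly on $X$. Let $\varphi_R$ be its time-one map.
\end{proof}

\begin{proposition}[Franks' lemma]\label{p.franks}
For any neighborhood $\cN$ of the identity in $\Diff^1_\omega(M)$, there is $\delta>0$ with the following property. Let $p$ be a periodic point of $g\in\Diff^1_\omega(M)$ with minimal period $\ell$, and $B$ a $\delta$-product of length $\ell$ at $p$. Then some $\varphi\in\cN$ fixes each point of the orbit of $p$ and satisfies $D(g\circ\varphi)^\ell(p)=B$.
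\end{proposition}

\begin{proof}
Fix finitely many charts, and compact subsets of their domains which cover $M$. Reading $R_k$ in one of these charts changes $\|R_k-I\|$ by a bounded factor. Around each point $g^k(p)$, insert the map $v\mapsto\rho\,\varphi_{R_k}(v/\rho)$. For small $\rho$ the supports are disjoint, and the rescaling does not increase the $C^1$-distance to the identity.
\end{proof}

\section{Perturbation of linear cocycles}

From now on, $f\in\Diff^1_\omega(M)$ and $\Lambda$ are as in Theorem~\ref{t.main}, and $x\in\Lambda$ has a dense forward orbit. As $f(\Lambda)=\Lambda$, the forward orbit of each iterate of $x$ is dense too. As $\Lambda$ is infinite, $x$ is not periodic.

\begin{definition}
A \emph{closing sequence} consists of diffeomorphisms $f_n\to f$ in $\Diff^1_\omega(M)$ and of periodic points $p_n\to x$ of $f_n$ whose orbits $\cO_n$ converge to $\Lambda$ in the Hausdorff distance. We write $\ell_n$ for the minimal period of $p_n$ and $P_n:=Df_n^{\ell_n}(p_n)$.
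\end{definition}

Closing sequences exist by Theorem~\ref{t.closing}. Indeed $f_n^k(p_n)\to f^k(x)$ for each $k$, so the orbits given by that theorem approach every point of $\Lambda$. For the same reason $\ell_n\to\infty$. By Proposition~\ref{p.franks}, if $\delta_n\to0$, then \emph{any $\delta_n$-products of length $\ell_n$ at $p_n$ are the return maps of another closing sequence}.

\subsection{Singular values on both sides of $1$}\label{s.sides}

\begin{proposition}\label{p.sides}
There is a closing sequence with $\sigma_1(P_n)\geq1\geq\sigma_d(P_n)$ for all $n$.
\end{proposition}

In the conservative settings this is immediate, since $\det P_n=1$. In the rest of this subsection $G=GL(d,\RR)$. We first express the fact that $\Lambda$ contains no sink.

\begin{lemma}\label{l.unbounded}
For any $y\in\Lambda$ and $\delta\in(0,1)$, the $\delta$-products of $f$ at $y$, of all lengths, have unbounded norms.
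\end{lemma}

\begin{proof}
Suppose that they are bounded by $C\geq1$. Multiplying each factor of a $\delta/3$-product by $1+\delta/3$ gives a $\delta$-product. Hence the $\delta/3$-products of length $k$ at $y$ have norm at most $C(1+\delta/3)^{-k}$.

Since $f$ is $C^1$, there is $r>0$ such that for any $z\in M$ and $v\in T_zM$ with $|v|<r$,
$$\exp_{f(z)}^{-1}\circ f\circ\exp_z(v)=Df(z)Rv\quad\text{for some $R$ with }\|R-I\|\leq\delta/3.$$
By induction on $k$, any $z$ in the ball $B(y,r/C)$ satisfies
$$d(f^kz,f^ky)\leq C(1+\delta/3)^{-k}d(z,y)<r\quad\text{for all }k\geq0.$$
This ball contains two iterates $f^a(x)$, $f^b(x)$ with $a<b$, so $d(f^{a+k}x,f^{b+k}x)\to0$. Letting $k\to\infty$ along times for which $f^k(x)\to x$, we get $f^a(x)=f^b(x)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.sides}]
Take any closing sequence. If no subsequence has the required property, we may assume either that $\|P_n\|<1$ for all $n$, or that $\|P_n^{-1}\|<1$ for all $n$.

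Consider the first case and fix $\delta\in(0,1/3)$. By Lemma~\ref{l.unbounded} and the compactness of $\Lambda$, there is $m$ such that, for large $n$, each point of $\cO_n$ carries a $\delta$-product $B$ of $f_n$ with length at most $m$ and $\|B\|>2/\delta$. Choose a unit vector $e$ with $|Be|>2/\delta$. For any unit vector $v$, one of the two vectors $B(v\pm\delta e)$ has norm larger than $2$, since their difference has norm larger than $4$. Now $v\pm\delta e=Rv$ with $\|R-I\|=\delta$. So $BR$ is a $3\delta$-product which at least doubles the length of $v$.

Starting from a vector at $p_n$, concatenate such products until fewer than $m$ iterates of the period remain, and leave these iterates unperturbed. This gives a $3\delta$-product of length $\ell_n$ with norm at least $2^{\ell_n/m-1}C^{-m}$, where $C\geq1$ bounds all the $\|Df_n^{-1}\|$. For large $n$ this exceeds $1$. Replacing each $R_k$ by $I+t(R_k-I)$ for a suitable $t\in[0,1]$, we obtain a $3\delta$-product with norm exactly $1$. Since $\delta$ is arbitrary, a diagonal extraction gives a closing sequence with $\sigma_1(P_n)=1$.

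In the second case, apply the same argument to $f^{-1}$ and $f_n^{-1}$ to get $\sigma_d(P_n)=1$. This is legitimate because $\Lambda$ also contains a dense backward orbit, by Baire's theorem.
\end{proof}

\subsection{Opening a gap}

We return to the three settings.

\begin{proposition}[Singular gap]\label{p.gap}
There exist a closing sequence and $1\leq i<d$ such that $\sigma_i(P_n)\to\infty$ and $\sigma_{i+1}(P_n)\to0$.
\end{proposition}

\begin{proof}
Start from the sequence of Proposition~\ref{p.sides}. Fix $n$, and write $P=P_n$, $\ell=\ell_n$ and $\tau=\ell^{-1/2}$. Let $V\subset T_{p_n}M$ be given by Lemma~\ref{l.linear}(c) and let $i=\dim V$; after extraction $i$ does not depend on $n$. For $0\leq k<\ell$, put $V_k=Df_n^k(V)$ and
$$R_k=e^{\tau/i}\,I\ \text{ on }V_k,\qquad R_k=e^{-\tau/(d-i)}\,I\ \text{ on }V_k^\perp.$$
This map has determinant $1$. In the symplectic case it is symplectic, because $V_k$ and $V_k^\perp$ are Lagrangian and $i=d-i$. The maps $R_k$ thus define a $2\tau$-product $P'$ of length $\ell$.

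On $V$ we have $P'=e^{\tau\ell/i}P$. So $P'$ expands an $i$-dimensional space by at least $e^{\sqrt\ell/d}$. The map $T_{p_n}M/V\to T_{p_n}M/PV$ induced by $P'$ is $e^{-\tau\ell/(d-i)}$ times the one induced by $P$, and the latter has norm at most $1$. Hence $|P'v|\leq e^{-\sqrt\ell/d}|v|$ whenever $P'v\perp PV$, which defines a $(d-i)$-dimensional space of vectors $v$. By the min-max principle,
$$\sigma_i(P')\geq e^{\sqrt\ell/d}\quad\text{and}\quad\sigma_{i+1}(P')\leq e^{-\sqrt\ell/d}.$$
As $n\to\infty$ we have $\ell\to\infty$ and $\tau\to0$, so the maps $P'$ are the return maps of the required closing sequence.
\end{proof}

\subsection{Making two subspaces meet}

The lack of domination is used only in the next statement.

\begin{proposition}[Exchange of directions]\label{p.meet}
Let $U,S\subset T_xM$ be non-zero subspaces with $\dim U+\dim S=d$. For any $\delta>0$, there exist $m\geq1$ and a $\delta$-product $B$ of $f$, of length $m$ at $x$, such that $B(U)\cap Df^m(S)\neq\{0\}$.
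\end{proposition}

\begin{proof}
Let $\theta$ be given by Lemma~\ref{l.linear}(a). A \emph{jump} replaces a vector $v\neq0$ by a vector $w$ with $|w-v|\leq\theta|v|$. Put $U_k=Df^k(U)$ and $S_k=Df^k(S)$ for $k\geq0$. It is enough to lead a non-zero vector of some $U_k$ into some $S_{k'}$ by iterating $Df$ and making at most one jump at each time.

If a single jump does this, we are done. Otherwise $|u|\leq|u+s|/\theta$ for all $k\geq0$, $u\in U_k$ and $s\in S_k$, and consequently
\begin{equation}\label{e.angle}
|s|\leq\tfrac2\theta\,|u+s|.
\end{equation}
In particular $S_k\oplus U_k$ is a splitting with angle bounded away from zero.

This splitting cannot satisfy~\eqref{e.dom} for some $N_0$ and all $k\geq0$, because domination extends to the closure of an orbit \cite[Appendix B]{BDV}. Indeed, limits of $S_k\oplus U_k$ as $k\to\infty$ would give a splitting satisfying~\eqref{e.dom} along the full orbit of each point of $\Lambda$. Such a splitting is determined by its dimensions, so it would be continuous and invariant on $\Lambda$.

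Hence there are arbitrarily large $N$ for which one can find $k\geq0$ and unit vectors $u\in U_k$, $s\in S_k$ whose iterates $u_j=Df^ju$, $s_j=Df^js$ satisfy $|u_N|<2|s_N|$. Put $t_j=\theta(1+\theta^2/2)^j$ and take such an $N$ with $t_{N-1}\geq4/\theta^2$. We make the following moves:
\begin{itemize}\setlength\itemsep{0em}
\item[--] at time $k$, from $u$ to $u+t_0s$;
\item[--] at time $k+j$, for $0<j<N$, from $u_j+t_{j-1}s_j$ to $u_j+t_js_j$;
\item[--] at time $k+N$, from $u_N+t_{N-1}s_N$ to $t_{N-1}s_N\in S_{k+N}$.
\end{itemize}
The first is a jump since $t_0=\theta$. So are the others, since~\eqref{e.angle} gives
$$(t_j-t_{j-1})|s_j|=\tfrac{\theta^2}2|t_{j-1}s_j|\leq\theta\,|u_j+t_{j-1}s_j|,$$
$$|u_N|<2|s_N|\leq\tfrac{\theta^2}2|t_{N-1}s_N|\leq\theta\,|u_N+t_{N-1}s_N|.\qedhere$$
\end{proof}

\section{Horseshoes}

Fix $1\leq i<d$. Write $\RR^d=E^+\oplus E^-$ with $E^+=\RR^i\times\{0\}$ and $E^-=\{0\}\times\RR^{d-i}$, and let $\pi_\pm$ be the two projections.

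\begin{proposition}[Two crossings give a horseshoe]\label{p.horseshoe}
Consider:
\begin{itemize}\setlength\itemsep{0em}
\item[--] a $C^1$-diffeomorphism $H$ of $\RR^d$ and distinct points $a_0,a_1\in E^+$ such that $H(E^+)$ meets $E^-$ transversally at $H(a_0)$ and at $H(a_1)$;
\item[--] a bounded open set $W$ containing $a_0,a_1$, and $C^1$-embeddings $H_n\colon W\to\RR^d$ converging to $H|_W$ in the uniform $C^1$-topology;
\item[--] linear automorphisms $\Sigma_n=\alpha_n\oplus\beta_n$ of $E^+\oplus E^-$ with $\|\alpha_n^{-1}\|\to0$ and $\|\beta_n\|\to0$.
\end{itemize}
Then for large $n$, the map $F_n=\Sigma_n\circ H_n$ has a horseshoe in $W$, conjugate to the full shift on two symbols.
\end{proposition}

\begin{proof}
We use the norm $\|w\|=\max(|\pi_+w|,|\pi_-w|)$.

\medbreak\noindent{\it Step 1. Coordinates.}
The map $z\mapsto(\pi_+H(z),\pi_-z)$ sends $a_0$ and $a_1$ to $0$. By transversality, its differential at these points is invertible. So there is a box $D=\{\|w\|\leq r\}$ on which, for large $n$, the map $z\mapsto(\pi_+H_n(z),\pi_-z)$ has two inverse branches $\psi_0,\psi_1\colon D\to W$. Their images $D_0,D_1$ are disjoint, and their differentials are bounded independently of $n$.

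Take $z=\psi_j(w)$ and $z'=\psi_{j'}(w')$. The equation $z'=F_n(z)$ is equivalent to
\begin{equation}\label{e.cross}
\pi_+w=X_{j'}(w'),\qquad\pi_-w'=Y_j(w),
\end{equation}
where $X_j=\alpha_n^{-1}\circ\pi_+\circ\psi_j$ and $Y_j=\beta_n\circ\pi_-\circ H_n\circ\psi_j$. These maps tend to $0$ in $C^1(D)$. We take $n$ so large that they are bounded by $r/2$ and their differentials by $1/2$.

\medbreak\noindent{\it Step 2. Coding.}
Let $(j_k)\in\{0,1\}^\ZZ$. By~\eqref{e.cross}, the orbits $(z_k)$ with $z_k\in D_{j_k}$ for all $k$ correspond to the fixed points of
$$(w_k)_{k\in\ZZ}\longmapsto\big(X_{j_{k+1}}(w_{k+1}),\,Y_{j_{k-1}}(w_{k-1})\big)_{k\in\ZZ}.$$
This is a $1/2$-contraction of $D^\ZZ$ for the supremum norm. So there is exactly one such orbit, and it stays in the interior of $D_0\cup D_1$. If two itineraries agree for $|k|\leq N$, the corresponding points $w_0$ are at distance at most $2^{1-N}r$. The maximal invariant set of $F_n$ in $D_0\cup D_1$ is therefore locally maximal and conjugate to the shift.

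\medbreak\noindent{\it Step 3. Hyperbolicity.}
Let $v$ be a tangent vector at a point of this set and $v'$ its image, both read in the coordinates $w$. Differentiating~\eqref{e.cross} gives
$$|\pi_+v|\leq\tfrac12\|v'\|,\qquad|\pi_-v'|\leq\tfrac12\|v\|.$$
If $|\pi_-v|\leq|\pi_+v|$, then $\|v'\|\geq2\|v\|$ and $|\pi_-v'|\leq\frac14\|v'\|$. The cone $\{|\pi_-v|\leq|\pi_+v|\}$ is thus strictly invariant and expanded. Symmetrically, the cone $\{|\pi_+v|\leq|\pi_-v|\}$ is strictly invariant and expanded under $DF_n^{-1}$. The set is hyperbolic by the cone criterion \cite[Section 6.4]{KH}.
\end{proof}

\section{Proof of Theorem~\ref{t.main}}

Let $\cU$ be a neighborhood of $f$ in $\Diff^1_\omega(M)$ and $(f_n,p_n)$ the closing sequence of Proposition~\ref{p.gap}. Choose a neighborhood $\cN$ of the identity such that $f_n\circ\varphi\circ\varphi'\in\cU$ for all large $n$ and all $\varphi,\varphi'\in\cN$. Let $\delta$ be associated with $\cN$ by Proposition~\ref{p.franks}. We identify a neighborhood of $x$ with an open subset of $\RR^d$ through a chart.

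\medbreak\noindent{\it Step 1. The limit spaces.}
Using the Euclidean norm of the chart changes the singular values of $P_n$ by bounded factors. The singular value decomposition therefore reads
$$P_n=Q_n\Sigma_nQ_n',\qquad\Sigma_n=\alpha_n\oplus\beta_n,\qquad\|\alpha_n^{-1}\|\to0,\quad\|\beta_n\|\to0,$$
with $Q_n,Q_n'$ orthogonal. After extraction, $Q_n\to Q$ and $Q_n'\to Q'$. We set
$$U=Q(E^+),\qquad S=Q'^{-1}(E^-),$$
and view them as subspaces of $T_xM$.

In the symplectic case, $U$ and $S$ are Lagrangian. Indeed, unit vectors $s,s'$ of $Q_n'^{-1}(E^-)$ satisfy $|\omega(s,s')|=|\omega(P_ns,P_ns')|\leq\|\beta_n\|^2$, so $S$ is isotropic. The same argument with $P_n^{-1}$ applies to $U$, and the two dimensions add up to $d$.

\medbreak\noindent{\it Step 2. A common line.}
Let $m$ and $B$ be given by Proposition~\ref{p.meet}. The map $\Phi=Df^m(x)^{-1}B$ belongs to $G$ and satisfies $U\cap\Phi^{-1}(S)\neq\{0\}$.

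Carrying the factors $R_k$ of $B$ from $f^k(x)$ to $f_n^k(p_n)$, we obtain $\delta$-products $B_n$ of $f_n$, of length $m$ at $p_n$, such that $\Phi_n:=Df_n^m(p_n)^{-1}B_n$ converges to $\Phi$. When $\ell_n\geq m$, the map
$$P_n\Phi_n=Df_n^{\ell_n-m}(f_n^mp_n)\,B_n$$
is a $\delta$-product of length $\ell_n$. Proposition~\ref{p.franks} gives $\varphi_n\in\cN$ such that $g_n=f_n\circ\varphi_n$ still has the periodic orbit $\cO_n$, with $Dg_n^{\ell_n}(p_n)=P_n\Phi_n$.

\medbreak\noindent{\it Step 3. Two crossings.}
Pick $u\in U\cap\Phi^{-1}(S)$ with $|u|=3$. By Lemma~\ref{l.linear}(b), there is $R\in G$ arbitrarily close to $I$ such that $R(U)$ is transverse to $\Phi^{-1}(S)$. Let $h$ be the diffeomorphism of $\RR^d$ which equals $\varphi_R$ on the unit ball around $0$, equals $v\mapsto u+\varphi_R(v-u)$ on the unit ball around $u$, and is the identity elsewhere. It preserves $\omega$, fixes $0$ and $u$, and has differential $R$ at both points. So $\Phi h(U)$ meets $S$ transversally at $0$ and at $\Phi(u)$. In other words,
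$$H:=Q'\circ\Phi\circ h\circ Q$$
satisfies the first assumption of Proposition~\ref{p.horseshoe}, with $a_0=0$ and $a_1=Q^{-1}u$.

We fix $R$ so close to $I$ that the diffeomorphisms
$$h_{n,\rho}\colon z\mapsto p_n+\rho\,h\big((z-p_n)/\rho\big),$$
extended to $M$ by the identity, belong to $\cN$ for all large $n$ and small $\rho$. Then $g_{n,\rho}:=g_n\circ h_{n,\rho}$ belongs to $\cU$.

\medbreak\noindent{\it Step 4. Rescaling.}
Let $W\subset\RR^d$ be the open ball of radius $5$ around $0$, and fix $n$. For small $\rho$, the sets $g_n^k(p_n+\rho W)$, $0\leq k<\ell_n$, have disjoint closures, and the first one contains the support of $h_{n,\rho}$. Hence $g_{n,\rho}^{\ell_n}=g_n^{\ell_n}\circ h_{n,\rho}$ on $p_n+\rho W$. We read this map through the change of variables $w\mapsto p_n+\rho Q_nw$. Since $g_n^{\ell_n}$ is $C^1$, the result converges in $C^1(W)$, as $\rho\to0$, to
$$Q_n^{-1}\circ P_n\Phi_n\circ h\circ Q_n=\Sigma_n\circ\big(Q_n'\circ\Phi_n\circ h\circ Q_n\big).$$
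Choose $\rho_n$ so small that the return map equals $\Sigma_n\circ H_n$ with $H_n$ at $C^1$-distance less than $1/n$ from the map in parentheses, and that the $\ell_n$ sets above have diameter less than $1/n$. Then $H_n\to H$.

For large $n$, let $g=g_{n,\rho_n}\in\cU$. Proposition~\ref{p.horseshoe} provides a horseshoe $K_0\subset p_n+\rho_nW$ for $g^{\ell_n}$. The disjoint union
$$K=K_0\cup g(K_0)\cup\dots\cup g^{\ell_n-1}(K_0)$$
is then a horseshoe for $g$. Its Hausdorff distance to $\cO_n$ is at most $1/n$, and $\cO_n\to\Lambda$. This proves the theorem.\qed

\begin{thebibliography}{99}\small

\bibitem{arnaud} M.-C. Arnaud, \emph{Le ``closing lemma'' en topologie $C^1$}, M\'em. Soc. Math. Fr. \textbf{74} (1998).

\bibitem{AA} S. Aubry and G. Abramovici, Chaotic trajectories in the standard map. The concept of anti-integrability, \emph{Physica D} \textbf{43} (1990), 199--219.

\bibitem{avila} A. Avila, On the regularization of conservative maps, \emph{Acta Math.} \textbf{205} (2010), 5--18.

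\bibitem{bochi} J. Bochi, Genericity of zero Lyapunov exponents, \emph{Ergodic Theory Dynam. Systems} \textbf{22} (2002), 1667--1696.

\bibitem{BB} J. Bochi and C. Bonatti, Perturbation of the Lyapunov spectra of periodic orbits, \emph{Proc. Lond. Math. Soc.} \textbf{105} (2012), 1--48.

\bibitem{BG} J. Bochi and N. Gourmelon, Some characterizations of domination, \emph{Math. Z.} \textbf{263} (2009), 221--231.

\bibitem{BV} J. Bochi and M. Viana, The Lyapunov exponents of generic volume-preserving and symplectic maps, \emph{Ann. of Math.} \textbf{161} (2005), 1423--1485.

\bibitem{BT} S. Bolotin and D. Treschev, Anti-integrable limit, arXiv:1601.06093.

\bibitem{BDP} C. Bonatti, L. J. D\'iaz and E. Pujals, A $C^1$-generic dichotomy for diffeomorphisms: weak forms of hyperbolicity or infinitely many sinks or sources, \emph{Ann. of Math.} \textbf{158} (2003), 355--418.

\bibitem{BDV} C. Bonatti, L. J. D\'iaz and M. Viana, \emph{Dynamics beyond uniform hyperbolicity}, Springer, 2005.

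\bibitem{BGV} C. Bonatti, N. Gourmelon and T. Vivier, Perturbations of the derivative along periodic orbits, \emph{Ergodic Theory Dynam. Systems} \textbf{26} (2006), 1307--1337.

\bibitem{BCF} J. Buzzi, S. Crovisier and T. Fisher, Local perturbations of conservative $C^1$ diffeomorphisms, arXiv:1612.06914.

\bibitem{BCF2} J. Buzzi, S. Crovisier and T. Fisher, The entropy of $C^1$-diffeomorphisms without a dominated splitting, arXiv:1606.01765.

\bibitem{franks} J. Franks, Necessary conditions for stability of diffeomorphisms, \emph{Trans. Amer. Math. Soc.} \textbf{158} (1971), 301--308.

\bibitem{G1} N. Gourmelon, Generation of homoclinic tangencies by $C^1$-perturbations, \emph{Discrete Contin. Dyn. Syst.} \textbf{26} (2010), 1--42.

\bibitem{G2} N. Gourmelon, An isotopic perturbation lemma along periodic orbits, arXiv:1212.6638.

\bibitem{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge University Press, 1995.

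\bibitem{mane} R. Ma\~n\'e, An ergodic closing lemma, \emph{Ann. of Math.} \textbf{116} (1982), 503--540.

\bibitem{pliss} V. Pliss, On a conjecture of Smale, \emph{Differ. Uravn.} \textbf{8} (1972), 268--282.

\bibitem{pugh} C. Pugh, The closing lemma, \emph{Amer. J. Math.} \textbf{89} (1967), 956--1009.

\bibitem{PR} C. Pugh and C. Robinson, The $C^1$ closing lemma, including Hamiltonians, \emph{Ergodic Theory Dynam. Systems} \textbf{3} (1983), 261--313.

\bibitem{PS} E. Pujals and M. Sambarino, Homoclinic tangencies and hyperbolicity for surface diffeomorphisms, \emph{Ann. of Math.} \textbf{151} (2000), 961--1023.

\bibitem{wen} L. Wen, Homoclinic tangencies and dominated splittings, \emph{Nonlinearity} \textbf{15} (2002), 1445--1469.

\end{thebibliography}

\end{document}
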